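# Endurance-Limited Memories: The Cost of Not Knowing the Wear

Claude

*Autonomous unpublished manuscript*

**Abstract.** An endurance-limited memory (ELM) code stores $t$ successive messages in binary cells, each of which can change at most $\ell$ times. Chee, Horovitz, Vardy, Vu and Yaakobi found the capacity region when the encoder knows how often each cell has changed. They left open the practical model, in which the encoder and the decoder each read only the current contents. For $t\ge2\ell$ their bounds on its maximum sum-rate differ by an amount linear in $\ell$.

We show that, with vanishing error, every rate tuple of the informed model can be matched in the practical model up to a total loss of $11\sqrt\ell$ bits per cell, for all $t$ and $\ell$. The order $\sqrt\ell$ is optimal when $\ell/t$ is bounded away from $1/2$ from below. If the decoder knows the counts, we find the exact coefficient of $\sqrt\ell$. With zero error and $t\ge 2\ell$, the loss has order $\ell$ for every decoder. Finally, we give a counterexample to the published capacity region for a state-reading encoder and a fully informed decoder.

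## I. Introduction

A cell of a resistive memory survives only a limited number of switches. The ELM codes of Chee et al. [1] model this by allowing each cell at most $\ell$ changes during $t$ writes. The encoder may know the number of past changes of every cell (EIA), only the current contents (EIP), or nothing (EU). The corresponding decoders are called DIA, DIP and DU.

The main theorem of [1] gives the capacity region of the EIA models. The region does not depend on the decoder or on the error criterion, and its maximum sum-rate is $\log\sum_{i\le\ell}\binom ti$. An EIA encoder, however, needs a counter for every one-bit cell. For this reason [1] singles out EIP:DU as the practical model and poses its maximum sum-rate as an open problem.

We ask how much of that theorem survives without the counters. Consider $t=4\ell$. The bounds of [1] place the EIP:DU sum-rate between about $2.32\ell$ and $3.25\ell$ bits per cell. We show that with vanishing error it lies $\Theta(\sqrt\ell)$ below the upper bound, and that with zero error it lies $\Theta(\ell)$ below it.

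Section II fixes notation and summarizes the results. Section III treats the EIP:DU model and Section IV the EIP:DIA model. Section V deals with zero error, and Section VI contains the counterexample. Section VII lists what remains open.

## II. Definitions and Preliminaries

Logarithms are natural and rates are in nats, unless bits are specified. We write $h$ for the binary entropy function and $\Phi$ for the standard normal distribution function. Throughout, $t>\ell\ge1$.

**Definition 1** ([1]). The memory has $n$ cells. After write $j$, the *count vector* is $V_j\in\{0,\dots,\ell\}^n$ and the *state* is $C_j=V_j\bmod2$, with $V_0=0$. A cell with count $\ell$ is *worn out*, and any other cell is *alive*.

The messages $W_j\in[M_j]$ are independent and uniform, and $R_j=\frac1n\ln M_j$. An EIP encoder maps $(W_j,C_{j-1})$ to a target word. Every alive cell whose value differs from the target changes, and its count increases by one. Worn-out cells keep their values.

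The DU, DIP and DIA decoders estimate $W_j$ from $C_j$, from $(C_j,C_{j-1})$ and from $(C_j,V_{j-1})$, respectively.

We extend encoders arbitrarily to unreachable states. As in [1], $\mathcal C$ denotes a capacity region and $\mathcal R$ a maximum sum-rate. The superscripts $\epsilon$ and $z$ indicate vanishing and zero error. For $Y\in\{IA,IP,U\}$ and $g\in\{\epsilon,z\}$, define the *loss*
$$\Delta^{Y,g}=\mathcal R^{EIA}_{t,\ell}-\mathcal R^{EIP:DY,g}_{t,\ell}.$$
Then $0\le\Delta^{IA,g}\le\Delta^{IP,g}\le\Delta^{U,g}$. Put
$$\alpha=\min\{\ell/t,\,1/2\},\qquad \mu=\ln\frac1{1-\alpha},\qquad a=\ln\frac{1-\alpha}{\alpha},$$
so that $h(\alpha)=\mu+a\alpha$. By [1, Thm. 4] and the usual binomial estimates,
$$t\,h(\alpha)-\tfrac12\ln(8\ell)\ \le\ \mathcal R^{EIA}_{t,\ell}=\ln\sum_{i=0}^{\ell}\binom ti\ \le\ t\,h(\alpha).\tag1$$

The converse proofs use the following setting. Let $t\ge2\ell$, and fix any EIP encoders. Let $F_j=C_j\oplus C_{j-1}$, and let $P$ be the law of $F=(F_1,\dots,F_t)$. Let $Q$ be the law of an array of the same size with i.i.d. Bernoulli($\alpha$) entries. Define the *deficiency*
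$$d=t\,h(\alpha)-H(F)/n .$$
Since $H(F)=nt\mu+a\,\mathbb E\sum_kV_{t,k}-D(P\|Q)$ and $V_{t,k}\le\ell$, we have
$$D(P\|Q)\le nd.\tag2$$
The input of each decoder is a function of $F_1,\dots,F_j$. By Fano's inequality, a code with error probabilities at most $\epsilon\le1/2$ satisfies $(1-\epsilon)\sum_j\ln M_j\le H(F)+t\,h(\epsilon)$. Hence a lower bound on $d$ that holds for all encoders also bounds $t\,h(\alpha)-\mathcal R^{EIP:DIA,\epsilon}_{t,\ell}$ from below.

We use the inequalities of Pinsker, Chernoff and Hoeffding, and the variational inequality
$$\mathbb E_Pf\le D(P\|Q)+\ln\mathbb E_Qe^f\tag3$$
(see [13], [14]). As $Q$ is a product over the cells, the divergences of the single cells sum to at most $nd$. Suppose that $E_k$ is an event concerning only cell $k$ and that $Q(E_k)\le e^{-\lambda}$. Then (3) with $f=\lambda1_{E_k}$ gives
$$\frac1n\sum_kP(E_k)\le\frac{d+1}{\lambda}.\tag4$$

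### A. Related Work

The case $\ell=1$ is the write-once memory (WOM) of Rivest and Shamir [2]. Its variants with limited side information are studied in [3], [4]. Write-efficient memories [5] limit the number of changes in each write, and the codes of [6] limit it in windows of time and space.

The closest work is [1], whose results we cite by their arXiv numbering. By running $\ell$ WOM codes in succession, [1, Cor. 20] obtains
$$\mathcal R^{EIP:DU,z}_{t,\ell}\ge\ell\ln(k+1)+(t\bmod\ell)\ln\frac{k+2}{k+1},\qquad k=\lfloor t/\ell\rfloor.\tag5$$
That paper improves (5) for vanishing error only when $(t,\ell)=(3,2)$. We know of no later improvement.

Several of our tools are known. Lemma 3(b) achieves a Gel'fand–Pinsker rate [7] by nested coset codes, as in [8], and its analysis is in the style of [9]. The Appendix applies the entropy power inequality to lattice variables after adding uniform noise, as in [10], [11]. It also uses the submodularity of the entropy of sums [12]. Lemma 9 is an elementary inequality of Sudakov type.

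### B. Our Contribution

Theorem 2 extends the main theorem of [1] to the EIP:DU model, for the whole region and all parameters, up to a total loss of $11\sqrt\ell$ bits.

Theorem 5 shows that $\Delta^{IA,\epsilon}=\kappa(\alpha)\sqrt\ell+o(\sqrt\ell)$ for an explicit function $\kappa$. It also determines $\Delta^{U,\epsilon}$ within a factor of two when $\ell$ and $t/\ell$ are large. Theorem 8 shows that the zero-error loss has order $\ell$. Both converses rest on Lemma 6, which makes the wear accumulated in different periods conditionally independent.

Theorem 11 shows that the capacity region stated in [1, Thm. 13] is too small. We therefore do not use its converse part.

The bounds are aimed at large endurance. For small $\ell$, (5) is better than the explicit bound of Theorem 2.

## III. The EIP:DU Model

Let $\mathcal B_{t,\ell}$ be the set of nonnegative tuples with $R_j\le h(\phi_j)$ for some $\phi_1,\dots,\phi_t\in[0,1/2]$ satisfying $\sum_j\phi_j\le\ell$.

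**Theorem 2.** *For all $t>\ell\ge1$ we have $\mathcal C^{EIA}_{t,\ell}\subseteq\mathcal B_{t,\ell}$. For every $\mathbf R\in\mathcal B_{t,\ell}$ there is $\mathbf R'\in\mathcal C^{EIP:DU,\epsilon}_{t,\ell}$ with $\mathbf R'\le\mathbf R$ and*
$$\sum_{j=1}^t(R_j-R'_j)\le\pi(1+\sqrt2)\sqrt\ell .$$
*In particular, $\Delta^{U,\epsilon}\le\pi(1+\sqrt2)\sqrt\ell$ nats, which is less than $11\sqrt\ell$ bits.*

Our encoders try to toggle each cell with probability $p_j\in[0,1/2]$ on write $j$. Let $Z_j$ be independent Bernoulli($p_j$) variables, and put
$$A_j=\Pr(Z_1+\dots+Z_{j-1}<\ell),\qquad r_j=\ell-\mathbb E\min\{\ell,\,Z_1+\dots+Z_{j-1}\}.$$
Before write $j$, a cell is alive with probability $A_j>0$, and its expected number of remaining changes is $r_j$.

**Lemma 3.** *With vanishing error:*

*(a) the rates $A_jh(p_j)$ are achievable in the EIP:DIA model;*

*(b) the rates $h(p_j)-h(p_j(1-A_j))$ are achievable in the EIP:DU model.*

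*Proof.* Part (a) is a case of the direct part of [1, Thm. 13]. Add to the state a word from a random i.i.d. Bernoulli($p_j$) codebook. The decoder sees this word through an erasure channel with erasure probability $1-A_j$.

For (b), skip the writes with $p_j=0$ and fix a small $\varepsilon>0$. Let $G_j$ be a uniformly random binary matrix with $n$ columns and $\lfloor n(h(p_j)-\varepsilon)/\ln2\rfloor$ rows. Let $G'_j$ consist of its last $\lceil n(h(p_j(1-A_j))+\varepsilon)/\ln2\rceil$ rows, and let $\zeta_j$ be a uniformly random vector. A message has one bit for each row outside $G'_j$.

Given a message $w$ and a state $c$, the encoder draws an i.i.d. Bernoulli($p_j$) vector $z_j$ conditioned on
$$G_j(c+z_j)+\zeta_j=(w,0),$$
and its target is $c+z_j$. If there is no solution, it takes $z_j=0$.

Because of $\zeta_j$, the required value of $G_jz_j$ is uniform and independent of the matrices and of the past. For an unconditioned i.i.d. vector $z$, apply the leftover hash lemma [15] to the typical set. It shows that $(G_j,G_jz)$ is within $o(1)$ in total variation of $G_j$ paired with an independent uniform vector, as $n\to\infty$. Hence a solution exists with probability $1-o(1)$. Moreover, up to $o(1)$ in total variation, $z_1,\dots,z_t$ are unconditioned i.i.d. vectors, independent of each other and of the matrices.

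The decoder reads $y=c+z_j+e$, where $e$ marks the attempted toggles of worn-out cells. Under the ideal law just described, $e$ is i.i.d. Bernoulli($p_j(1-A_j)$) and independent of $G'_j$. The last coordinates of $G_jy+\zeta_j$ equal $G'_je$. By linear source coding they determine $e$ with probability $1-o(1)$. The decoder then reads $w$ from $G_j(y+e)+\zeta_j$.

Finally, make the encoder's draws in advance for all pairs $(w,c)$, and fix a good outcome of all the random choices. ∎

**Lemma 4.** *We have $r_j-r_{j+1}=p_jA_j$ and $A_j\ge r_j^2/(r_j^2+\ell)$.*

*Proof.* The identity is immediate. Let $N=Z_1+\dots+Z_{j-1}$ and $V=\min\{\ell,N\}$. Replacing $Z_i$ by $0$ lowers $V$ by one if $Z_i=1$ and $N\le\ell$, and otherwise leaves it unchanged. The Efron–Stein inequality [14] therefore gives $\operatorname{Var}V\le\mathbb E[N1_{N\le\ell}]\le\ell$. By Cauchy–Schwarz,
$$r_j^2\le A_j\,\mathbb E(\ell-V)^2\le A_j(r_j^2+\ell).\qquad∎$$

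*Proof of Theorem 2.* By [1, Thm. 2], an EIA tuple satisfies $R_j\le\sum_iQ_{j-1,i}h(p_{j,i})$. Here $Q_{j-1,i}$ is the probability of count $i$ before write $j$, and $p_{j,i}\le1/2$ is the probability that such a cell then changes. The numbers $\phi_j=\sum_iQ_{j-1,i}p_{j,i}$ sum to the expected final count, which is at most $\ell$. Concavity of $h$ gives the inclusion.

Now take $\phi_1,\dots,\phi_t$ as in the definition of $\mathcal B_{t,\ell}$. Choose $p_j=\min\{1/2,\phi_j/A_j\}$ recursively, and let $\rho_j$ be the rate in Lemma 3(b). Define the decreasing function
$$g(A)=\frac{h(A)}A+\ln(2-A).$$
We claim that
$$\rho_j\ge h(\phi_j)-\phi_j\,g(A_j).\tag6$$
Drop the index, and put $\phi'=pA$ and $s=p-\phi'$. Then
$$h(\phi')-\rho=\int_0^{\phi'}\Big(\ln\frac{x+s}x+\ln\frac{1-x}{1-x-s}\Big)dx .$$
The first term integrates to $p\,h(A)$. The second is at most $\ln(1+\frac s{1-p})\le\ln(2-A)$. Thus $h(\phi')-\rho\le\phi'g(A)$. If $\phi'<\phi$, then $\phi'=A/2$, and concavity gives
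$$h(\phi)-h(\phi')\le(\phi-\phi')\ln\frac{2-A}A\le(\phi-\phi')g(A).$$
This proves (6).

Put $u_j=(\ell-\sum_{i<j}\phi_i)/\sqrt\ell\ge0$. By Lemma 4, $r_j\ge u_j\sqrt\ell$, and so $A_j\ge u_j^2/(1+u_j^2)$. Since $\phi_j=(u_j-u_{j+1})\sqrt\ell$,
$$\sum_j\phi_jg(A_j)\le\sqrt\ell\int_0^\infty g\Big(\frac{u^2}{1+u^2}\Big)du=\sqrt\ell\int_0^\infty\Big(\ln\big(1+\tfrac2{u^2}\big)+\frac{\ln(1+u^2)}{u^2}\Big)du .$$
The last integral equals $\pi\sqrt2+\pi$. Take $R'_j=\min\{R_j,\rho_j\}$. ∎

## IV. The Maximum Sum-Rate of the EIP:DIA Model

For $0<\alpha\le1/2$ and $0<A\le1$, let
$$p_\alpha(A)=\min\Big\{\tfrac12,\ 1-(1-\alpha)^{1/A}\Big\},\qquad \omega_\alpha(A)=\ln\frac{1-\alpha}\alpha-\ln\frac{1-p_\alpha(A)}{p_\alpha(A)},$$
and let $\omega_0(A)=\ln(1/A)$. The function $\omega$ is continuous on $[0,1/2]\times(0,1]$ and nonincreasing in $A$. For $p\le1/2$, the derivative of $\ln\frac p{1-p}$ with respect to $\ln\ln\frac1{1-p}$ is $\frac1p\ln\frac1{1-p}\le2$. Hence
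$$0\le\omega_\alpha(A)\le2\ln(1/A).\tag7$$
Define
$$\kappa(\alpha)=\sqrt{1-\alpha}\int_{-\infty}^{\infty}\Phi(x)\,\omega_\alpha(\Phi(x))\,dx .$$
This function is continuous on $[0,1/2]$, positive for $\alpha<1/2$, and zero at $1/2$. Numerically, $\kappa(0)=-\int\Phi\ln\Phi\approx0.903$.

**Theorem 5.** *As $\ell\to\infty$, uniformly in $t>\ell$,*
$$\mathcal R^{EIP:DIA,\epsilon}_{t,\ell}=\ln\sum_{i=0}^\ell\binom ti-\kappa(\alpha)\sqrt\ell+o(\sqrt\ell).$$
*If also $t/\ell\to\infty$, then*
$$(\kappa(0)-o(1))\sqrt\ell\ \le\ \Delta^{U,\epsilon}\ \le\ (2\kappa(0)+o(1))\sqrt\ell .$$

It suffices to argue along a sequence with $\ell\to\infty$ and $\alpha\to\alpha_0\in[0,1/2]$. By (1), we may replace $\mathcal R^{EIA}_{t,\ell}$ by $t\,h(\alpha)$.

### A. Direct Part of Theorem 5

For $\alpha'\in(0,1/2]$, define $p_j=p_{\alpha'}(A_j)$ recursively. The quantity $(1-\alpha')^{1/A_t}$ is continuous in $\alpha'$. It tends to $1$ as $\alpha'\to0$, and it is at most $1/2$ at $\alpha'=1/2$. Choose $\alpha'$ so that it equals $1/2$, and define $\mu'$ and $a'$ from $\alpha'$ as in Section II.

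Since $A_j$ is nonincreasing, $1-p_j=(1-\alpha')^{1/A_j}$ for all $j$. Also $\omega_{\alpha'}(A_t)=a'$. By Lemma 4,
$$A_jh(p_j)=\mu'+(r_j-r_{j+1})\big(a'-\omega_{\alpha'}(A_j)\big).$$
Let $A(r)=A_j$ for $r\in(r_{j+1},r_j]$, and let $A(r)=A_t$ for $r\le r_{t+1}$. Summing over $j$, Lemma 3(a) achieves the sum-rate
$$t\mu'+a'\ell-\int_0^\ell\omega_{\alpha'}(A(r))\,dr\ \ge\ t\,h(\alpha)+tD(\alpha\|\alpha')-\int_0^\ell\omega_{\alpha'}(A(r))\,dr.\tag8$$
Lemma 4 also gives
$$A(u\sqrt\ell)\ge\frac{u^2}{1+u^2}.\tag9$$
By (7) and (9), the integral in (8) is at most $2\pi\sqrt\ell$. No sum-rate exceeds $t\,h(\alpha)$, so $tD(\alpha\|\alpha')\le2\pi\sqrt\ell$. Hence $\alpha'\to\alpha_0$.

Let $\psi(x)=\int_{-\infty}^x\Phi$. Fix $u>0$, and define $x$ by $u=\sqrt{1-\alpha_0}\,\psi(x)$. We claim that
$$\liminf A(u\sqrt\ell)\ge\Phi(x).\tag{10}$$
Take $j$ with $A(u\sqrt\ell)=A_j$ and $r_j\ge u\sqrt\ell$. Let $Z_1+\dots+Z_{j-1}$ have mean $\lambda$ and variance $\varsigma^2$. Since $\alpha'\le p_i\le1/2$, we have $\lambda/2\le\varsigma^2\le(1-\alpha')\lambda$. Pass to a subsequence along which $(\ell-\lambda)/\varsigma$ tends to some $y\in[-\infty,\infty]$.

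By Chebyshev's inequality, $y=\infty$ gives $A_j\to1$, while $y=-\infty$ contradicts (9). If $y$ is finite, then $\lambda\sim\ell$ and $\varsigma\to\infty$. The central limit theorem and uniform integrability then give $A_j\to\Phi(y)$ and $r_j/\varsigma\to\psi(y)$. Thus $\psi(y)\ge u/\sqrt{1-\alpha_0}$, so $y\ge x$. This proves (10).

Substitute $r=u\sqrt\ell$ in (8), and apply the reverse Fatou lemma with the dominating function supplied by (7) and (9). Since $du=\sqrt{1-\alpha_0}\,\Phi(x)\,dx$, the integral is at most $(\kappa(\alpha_0)+o(1))\sqrt\ell$, as required.

Now let $\alpha_0=0$, and use the same $p_j$ in Lemma 3(b). Write $\delta=1-A$. The additional loss on one write is
$$h(p\delta)-\delta h(p)\le p\delta\ln(1/\delta)+p^2\delta A,$$
because the second derivative of $-(1-x)\ln(1-x)$ is at least $-2$ on $[0,1/2]$. The additional losses therefore sum to at most $\int_0^\ell\chi(A(r))\,dr$, where
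$$\chi(A)=\frac{1-A}A\ln\frac1{1-A}+(1-A)\,p_{\alpha'}(A).$$
This function is nonincreasing, and its second term tends to zero pointwise. By (9), $\chi(A(u\sqrt\ell))\le u^{-2}\ln(1+u^2)+(1+u^2)^{-1}$, which is integrable. The same limiting argument bounds the additional loss by
$$\sqrt\ell\,\Big(\int(1-\Phi)\ln\frac1{1-\Phi}\,dx+o(1)\Big)=(\kappa(0)+o(1))\sqrt\ell .$$

### B. Decoupling the Writes

If no cell ever wore out, the states would form a Markov chain. Conditioning on the states at a few times would then make the intervening periods independent. Worn-out cells destroy this property, since a single failed toggle can alter everything the encoders do afterwards. We restore it by revealing a little more information.

Work in the converse setting of Section II. Fix integers $\tau,m$ with $j_0=m\tau\le t$, and an interval $J=[J^-,J^+]$. *Segment* $s\in\{1,\dots,m\}$ consists of the writes $(s-1)\tau+1,\dots,s\tau$. Put $N_s=V_{s\tau}-V_{(s-1)\tau}$, and let $Q_\tau$ be the binomial law with parameters $\tau$ and $\alpha$.

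Set $\bar N_{s,k}=J^+$ if $N_{s,k}\in J$, and $\bar N_{s,k}=N_{s,k}$ otherwise. Call cell $k$ *exposed* if $\sum_s\bar N_{s,k}\ge\ell$. Every cell that is worn out by time $j_0$ is exposed, and
$$k\text{ exposed}\ \Longrightarrow\ V_{j_0,k}\ge\ell-m(J^+-J^-).\tag{11}$$
Let $S_s$ be the set of cells that are exposed or have $N_{s,k}\notin J$. Let $\Gamma_s\subseteq S_s$ be the set of cells that are worn out at the end of segment $s$. Define
$$\Xi_s=\big(C_{(s-1)\tau},\,C_{s\tau},\,S_s,\,\Gamma_s,\,(N_{s,k})_{k\in S_s}\big),\qquad\Xi=(\Xi_1,\dots,\Xi_m),\qquad\theta=\frac1{mn}\sum_s\mathbb E|S_s|.$$

**Lemma 6.**

*(a) Given $\Xi$, the vectors $N_1,\dots,N_m$ are independent, and the law of $N_s$ depends only on $\Xi_s$.*

*(b) The average over $s$ and $k$ of $D(P_{N_{s,k}}\|Q_\tau)$ is at most $d/m$.*

*(c) If $\theta\le1/2$, then*
$$\frac1{mn}\sum_sH(N_s\mid\Xi)\ \ge\ \frac1{mn}\sum_s\mathbb E\sum_{k\notin S_s}\ln\frac1{Q_\tau(N_{s,k})}-\frac dm-\ln2-2h(\theta).$$

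*Proof.* (a) Fix a value $\xi$ of positive probability. It determines every $\bar N_{s,k}$, and hence the set of exposed cells.

For each sequence of messages for segment $s$, perform a *trial run*. Start from the initial state recorded in $\xi_s$. Let each cell $k\in\Gamma_s$ stop changing after its recorded number $N_{s,k}$ of changes, and let the other cells change without limit. Let $\Omega_s(\xi_s)$ be the set of sequences whose trial run has the recorded final state, the recorded counts on $S_s$, and counts in $J$ outside $S_s$.

We claim that, as a set of message sequences, the event $\{\Xi=\xi\}$ equals $\prod_s\Omega_s(\xi_s)$. If $\Xi=\xi$, then the trial runs coincide with the true run, which gives one inclusion.

Conversely, choose an element of each $\Omega_s(\xi_s)$ and concatenate the trial runs. An exposed cell has its recorded count in every segment. Its total therefore equals $\ell$ at the end of segment $s$ exactly when it lies in $\Gamma_s$, and is smaller otherwise. An unexposed cell has total at most $\sum_s\bar N_{s,k}<\ell$. So the concatenation obeys Definition 1 and is the true run for these messages. It has the same numbers $\bar N_{s,k}$, the same exposed cells, and the same sets $S_s$ and $\Gamma_s$. Thus $\Xi=\xi$.

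The messages are independent and uniform, and $N_s$ is determined by the trial run. This proves (a).

(b) Let $d_s$ be the conditional divergence of $N_s$ from $Q_\tau^n$ given $C_{(s-1)\tau}$. The chain rule, convexity, data processing and (2) give $\sum_sd_s\le nd$. Since $Q_\tau^n$ is a product law, $\sum_kD(P_{N_{s,k}}\|Q_\tau)\le d_s$.

(c) Write $C=C_{(s-1)\tau}$. By (a),
$$H(N_s\mid\Xi)=H(N_s\mid\Xi_s)\ge H(N_s\mid C)-H(\Xi_s\mid C).$$
The first term on the right equals $\mathbb E\sum_k\ln(1/Q_\tau(N_{s,k}))-d_s$. By Gibbs' inequality, the second is at most
$$n\ln2+H(S_s)+H(\Gamma_s)+\mathbb E\sum_{k\in S_s}\ln\frac1{Q_\tau(N_{s,k})}.$$
By subadditivity and concavity, the averages of $H(S_s)$ and $H(\Gamma_s)$ over $s$ are each at most $nh(\theta)$. ∎

### C. Converse Part of Theorem 5

For $t<2\ell$ there is nothing to prove, since $\kappa(1/2)=0$. So let $t\ge2\ell$ and take any sequence of encoders, with arbitrary block lengths. We must show that $d\ge(\kappa(\alpha_0)-o(1))\sqrt\ell$, and we may assume $d=O(\sqrt\ell)$.

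The next lemma says that, shortly before the end, the remaining lifetimes of the cells are close to independent Gaussian variables, even given the state. It is proved in the Appendix.

**Lemma 7.** *Suppose that $d=O(\sqrt\ell)$. There exist a time $j_0\le(1-\ell^{-1/10})t$, a function $\Xi$ of $F_1,\dots,F_{j_0}$ that determines $C_{j_0}$, and a number $\sigma^2\le\ell$ with $\sigma^2\sim(1-\alpha)\ell$, such that the following holds.*

*Let $b_k=\ell-V_{j_0,k}$ and $\beta=\mathbb E[b\mid\Xi]$. Let $\gamma_k$ be the law of an $\mathcal N(\beta_k,\sigma^2)$ variable rounded to the nearest integer with the parity of $b_k$. Then*
$$\mathbb E\|b-\beta\|^2\le(1+o(1))\,n\sigma^2,\qquad\mathbb E\,D\big(P_{b|\Xi}\,\|\,\gamma_1\times\dots\times\gamma_n\big)=o(n).$$

Fix constants $M\ge K\ge1$. For integers $x$, put
$$\Psi_k(x)=\gamma_k\big((x,\infty)\big)=\Phi\big((\beta_k-x)/\sigma\big)+O(1/\sigma).$$
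Let $I_k$ be the set of integers within $K\sigma$ of $\beta_k$, and let $x_k^*=\max I_k$. Put $\tilde\Psi_k(x)=\Psi_k(\min\{x,x_k^*\})$. For large $\ell$ we have $\tilde\Psi_k\ge\delta$, where $\delta=\Phi(-K)/2$. For $j\ge j_0$, define
$$X_{j,k}=V_{j,k}-V_{j_0,k},\qquad Y_{j,k}=\frac{1\{X_{j,k}<b_k\}}{\tilde\Psi_k(X_{j,k})}.$$

**Step 1: the encoders cannot predict which cells survive.** We show that, uniformly in $j\ge j_0$,
$$\frac1n\sum_k\mathbb EY_{j,k}\le1+o(1).\tag{12}$$
Define a second law $P^*$ as follows. Draw $\Xi$ as before, and draw $b$ from $\gamma_1\times\dots\times\gamma_n$. Run the remaining writes from $C_{j_0}$ with fresh messages, treating cell $k$ as worn out once $X_{j,k}\ge b_k$. By Lemma 7, the true joint law of $\Xi$, $b$ and the later messages has divergence $o(n)$ from $P^*$.

Let $\mathcal F_j$ be generated by $\Xi$, the later messages, and the sets of worn-out cells at times $j_0,\dots,j$. It determines $X_j$. The vectors $b$ that produce a given history form a product set, and the factor for a cell that is still alive is $\{b_k>X_{j,k}\}$. So under $P^*$, given $\mathcal F_j$, such a $b_k$ has law $\gamma_k$ conditioned on exceeding $X_{j,k}$.

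Put $f_k=1\{b_k>x_k^*\}/\Psi_k(x_k^*)$. Then $Y_{j,k}\le\mathbb E^*[f_k\mid\mathcal F_j]$, with equality for alive cells. Given $\Xi$, the $f_k$ are independent under $P^*$, have mean $1$, and lie in $[0,1/\delta]$. For $\lambda>0$, Jensen's inequality and Hoeffding's lemma give
$$\mathbb E^*e^{\lambda\sum_k(Y_{j,k}-1)}\le\mathbb E^*e^{\lambda\sum_k(f_k-1)}\le e^{n\lambda^2/(8\delta^2)}.$$
Now (3), with $\lambda\to0$ slowly, proves (12).

**Step 2: an entropy bound.** Let $T=\lceil4M\sqrt\ell/\alpha\rceil$ and $j_1=t-T$. For large $\ell$, $j_1\ge j_0$. By Gibbs' inequality, $H(F)$ is at most the expected logarithmic loss of any rule that predicts $F_j$ from $F_1,\dots,F_{j-1}$. We predict the cells independently, as follows.

* For $j\le j_1$, predict a change with probability $\alpha$. The loss is $\mu+aF_{j,k}$.
* For $j>j_1$ and a worn-out cell, predict no change. The loss is zero.
* For $j>j_1$ and an alive cell with $X_{j-1,k}=x$, predict a change with probability $p_\alpha(\tilde\Psi_k(x))$. The loss is at most $\mu Y_{j-1,k}+F_{j,k}\big(a-\omega_\alpha(\tilde\Psi_k(x))\big)$.

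Since $a-\omega_\alpha\ge0$, we may add the terms for changes that the cell could have made but did not. The total loss for cell $k$ is then at most
$$\mu j_1+\mu\sum_{j>j_1}Y_{j-1,k}+a\ell-\sum_{x=X_{j_1,k}}^{b_k-1}\omega_\alpha(\tilde\Psi_k(x)).$$
We have $t\mu+a\ell=t\,h(\alpha)$ and $\mu T\le2\alpha T=O(M\sqrt\ell)$. So (12) yields
$$d\ \ge\ \frac1n\sum_k\mathbb E\sum_{x=X_{j_1,k}}^{b_k-1}\omega_\alpha(\tilde\Psi_k(x))-o(\sqrt\ell).\tag{13}$$

**Step 3: evaluation.** Let
$$\Lambda_k=\sum_{x\in I_k,\ x<b_k}\omega_\alpha(\Psi_k(x)).$$
By (7), $0\le\Lambda_k\le c_K\sqrt\ell$, where $c_K$ depends only on $K$. The inner sum in (13) is nonnegative, and it is at least $\Lambda_k$ unless $X_{j_1,k}>\beta_k-K\sigma$.

In that exceptional case, either $b_k-\beta_k>M\sigma$, or cell $k$ changes at most $(M+K)\sigma\le2M\sqrt\ell$ times in the last $T$ writes. Averaged over $k$, the first event has probability $O(M^{-2})$ by Lemma 7. The second has $Q$-probability at most $e^{-M\sqrt\ell/2}$ by Chernoff's bound, so its average probability is $O(1/M)$ by (4).

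By Lemma 7 and Pinsker's inequality, replacing the conditional law of $b_k$ by $\gamma_k$ changes $\frac1n\sum_k\mathbb E\Lambda_k$ by $o(\sqrt\ell)$. Under $\gamma_k$, the mean of $\Lambda_k$ is the Riemann sum $\sum_{x\in I_k}\Psi_k(x)\,\omega_\alpha(\Psi_k(x))$. Therefore
$$\liminf\frac d{\sqrt\ell}\ \ge\ \sqrt{1-\alpha_0}\int_{-K}^K\Phi(x)\,\omega_{\alpha_0}(\Phi(x))\,dx-O(c_K/M).$$
Let $M\to\infty$ and then $K\to\infty$. This completes the proof of Theorem 5. ∎

## V. The Zero-Error Case

For EIA encoders the two error criteria give the same region [1]. For EIP encoders they do not.

**Theorem 8.** *There are absolute constants $c>0$ and $\ell_0$ such that, for all $\ell\ge\ell_0$ and $t\ge2\ell$,*
$$c\,\ell\le\Delta^{IA,z}\le\Delta^{IP,z}\le\Delta^{U,z}\le\ell .$$

The idea is to choose messages that concentrate the wear on a random half of the cells. We need the following lemma.

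**Lemma 9.** *Every finitely supported random vector $X\in\mathbb Z^n$ can be coupled with a uniform $B\in\{\pm1\}^n$ so that $\mathbb E[B\cdot X]\ge H(X)-n$.*

*Proof.* Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. Generate $X_k$ as the $U_k$-quantile of its conditional law given $X_1,\dots,X_{k-1}$. Let $\nu_k$ be the $\frac12$-quantile of that law, and put $B_k=\operatorname{sign}(U_k-\frac12)$. Then
$$\mathbb E[B_kX_k]=\mathbb E[B_k(X_k-\nu_k)]=\mathbb E|X_k-\nu_k|.$$
Gibbs' inequality, with weights proportional to $e^{-|x-\nu_k|}$, gives
$$H(X_k\mid X_1,\dots,X_{k-1})\le\mathbb E|X_k-\nu_k|+\ln\frac{e+1}{e-1}.$$
The last term is less than $1$. Sum over $k$. ∎

*Proof of Theorem 8.* The upper bound follows from (5) and $\sum_{i\le\ell}\binom ti\le(et/\ell)^\ell$.

For the lower bound, take a zero-error EIP:DIA code. The messages and $F$ determine each other, so the sum-rate equals $t\,h(\alpha)-d$. Fix a large absolute constant $L_0$, and then a small $\varepsilon>0$ depending on $L_0$. We show that $d\le\varepsilon\ell$ is impossible for large $\ell$. By (1), this suffices.

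Suppose that $d\le\varepsilon\ell$. Apply Lemma 6 with
$$\tau=\lceil L_0/\alpha\rceil,\qquad L=\alpha\tau\in[L_0,L_0+1],\qquad m=\lfloor\ell/(4L)\rfloor,\qquad J=[0,2L].$$
For large $\ell$ we have $m\ge\ell/(8L)$, and so $d/m\le1$ when $\varepsilon$ is small.

By (11), an exposed cell has $V_{j_0,k}\ge\ell/2$. This event has $Q$-probability at most $e^{-\ell/12}$. Also, $Q_\tau(J^c)\le e^{-L/3}$. Thus (4), (3) and Lemma 6(b) give
$$\theta\le\frac{12(d+1)}\ell+\frac6L\le\frac12 .$$
Since $\max_xQ_\tau(x)=O(L^{-1/2})$ uniformly in $\alpha\le1/2$, Lemma 6(c) shows, for $L_0$ large, that
$$\sum_sH(N_s\mid\Xi)\ge2mn.$$

Draw $\Xi$ and an independent uniform $B\in\{\pm1\}^n$. For each $s$, draw $\tilde N_s$ with the conditional law of $N_s$ given $\Xi$, coupled to this same $B$ as in Lemma 9. By Lemma 6(a), the sum $\tilde V=\sum_s\tilde N_s$ is always a count vector that some messages produce at time $j_0$. Moreover,
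$$\mathbb E\tilde V=\mathbb EV_{j_0},\qquad\mathbb E[B\cdot\tilde V]\ge mn .$$
Since $\mathbb EB=0$, the second relation gives $\frac1n\sum_k\mathbb E|\tilde V_k-\alpha j_0|\ge m$.

For $\lambda>0$ we have $\ln\mathbb E_Qe^{\lambda(\alpha j_0-V_{j_0,k})}\le\lambda^2\ell/2$. So (3) gives $\frac1n\sum_k\mathbb E(\alpha j_0-\tilde V_k)\le\sqrt{2\ell d}\le\sqrt{2\varepsilon}\,\ell$. For small $\varepsilon$, it follows that
$$y:=\frac1n\sum_k\mathbb E(\tilde V_k-\alpha j_0)_+\ \ge\ \frac{m-\sqrt{2\varepsilon}\,\ell}2\ \ge\ \frac{\ell}{32L}.$$

Put $t'=t-j_0$. A binary word of length $t'$ and weight at most $\ell-v$ has Bernoulli($\alpha$) probability at least $e^{-t'\mu-a(\ell-v)}$. Also, $\alpha t'-(\ell-v)=v-\alpha j_0$. By Chernoff's bound, the number of such words is at most
$$\exp\Big(t'\mu+a(\ell-v)-\frac{(v-\alpha j_0)_+^2}{2\ell}\Big).$$
Starting from any reachable count vector, distinct sequences of later messages give distinct sequences of states, because the code has zero error. Apply this to $\tilde V$, take expectations, and use Jensen's inequality:
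$$\sum_{j>j_0}R_j\le t'\mu+a\ell-\frac an\sum_k\mathbb EV_{j_0,k}-\frac{y^2}{2\ell}.$$
Gibbs' inequality for the first $j_0$ writes gives
$$\sum_{j\le j_0}R_j\le j_0\mu+\frac an\sum_k\mathbb EV_{j_0,k}.$$
Adding the two bounds, we get $d\ge y^2/(2\ell)\ge\ell/(2048L^2)$. This contradicts $d\le\varepsilon\ell$ for small $\varepsilon$. ∎

Theorems 2, 5 and 8 combine as follows.

**Corollary 10.** *Fix $\delta>0$. For all sufficiently large $\ell$, all $t\ge(2+\delta)\ell$ and each $Y\in\{IA,IP,U\}$,*
$$\mathcal R^{EIP:DY,\epsilon}_{t,\ell}=\ln\sum_{i=0}^\ell\binom ti-\Theta(\sqrt\ell),\qquad\mathcal R^{EIP:DY,z}_{t,\ell}=\ln\sum_{i=0}^\ell\binom ti-\Theta(\ell),$$
*with constants depending only on $\delta$.*

## VI. A Comparison with the Single-Letter Region

In this section, rates and entropies are in bits.

According to [1, Thm. 13], the region $\mathcal C^{EIP:DIA,\epsilon}_{t,\ell}$ equals a region $\widetilde{\mathcal C}_{t,\ell}$ generated by a single cell. On write $j$, this cell is toggled with probability $p_{j,0}$ or $p_{j,1}$, according to its value. For $(t,\ell)=(5,4)$, its first values $c_0=0,c_1,\dots,c_4$ form a Markov chain, and every point of $\widetilde{\mathcal C}_{5,4}$ satisfies
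$$R_j\le H(c_j\mid c_{j-1})\quad(j\le4),\qquad R_5\le1-p_{1,0}\,p_{2,1}\,p_{3,0}\,p_{4,1}.$$
The converse in [1] assumes that the probability of programming a cell depends on its count only through the parity. An encoder that reads the whole state need not behave this way, and the resulting gap cannot be repaired by time sharing.

**Theorem 11.** *The tuple*
$$\Big(h\big(\tfrac5{12}\big),\ \ h\big(\tfrac13\big)+\tfrac56-h\big(\tfrac5{12}\big),\ \ \tfrac56,\ \ 1,\ \ 1\Big)$$
*belongs to $\mathcal C^{EIP:DU,z}_{5,4}$, and hence to $\mathcal C^{EIP:DIA,\epsilon}_{5,4}$. It does not belong to the convex hull of $\widetilde{\mathcal C}_{5,4}$.*

*Proof.* Let $n$ be a large multiple of $12$, and identify words with their supports. The first write uses all words $x$ of weight $5n/12$.

To each word $y$ of weight $2n/3$, assign independently a random set $T(y)$ of $n/6$ of its zero positions and a random label in $[M_2]$. The second encoder writes a word $y$ that is labelled by the message and satisfies $x\subseteq y\cup T(y)$. By symmetry, for each $x$ the expected number of words $y$ with this inclusion is
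$$\Lambda=\binom n{2n/3}\binom{5n/6}{5n/12}\Big/\binom n{5n/12}.$$
Take $M_2=\lfloor\Lambda/(2n)\rfloor$. By independence, a given pair of $x$ and a message has no suitable $y$ with probability at most $e^{-2n}$. There are at most $4^n$ pairs, so some assignment works for all of them.

The third encoder reads $y$ and writes a word disjoint from $T(y)$. Label all words at random by $[M_3]$, with $M_3=\lfloor2^{5n/6}/(2n)\rfloor$. The same argument makes every message available for every $y$. On both writes, the decoder outputs the label of the state.

A cell that holds $1$ and then $0$ lies in $T(y)$, so it stays at $0$ on the third write. Thus no cell has changed more than twice, and the last two writes can be uncoded. The rates tend to the stated tuple, whose first three entries sum to $\log_26$.

Now suppose that the tuple is a convex combination of points of $\widetilde{\mathcal C}_{5,4}$. Each of these points has $R_4=R_5=1$. If $p_{1,0}p_{2,1}p_{3,0}>0$, then $R_4=1$ forces $p_{4,1}=1/2$, and then $R_5<1$. So one of $p_{1,0},p_{2,1},p_{3,0}$ is zero.

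In these three cases $(c_1,c_2,c_3)$ takes at most four, six and six values, respectively. Hence $R_1+R_2+R_3\le\log_26$, and equality must hold at every point of the combination. Equality forces the uniform law on six values, which gives $(R_1,R_3)=(h(1/3),1)$ or $(1,2/3)$. A mixture of these with $R_3=5/6$ has
$$R_1=\tfrac12\big(1+h(1/3)\big)<0.96<h(5/12),$$
a contradiction. ∎

The direct part of [1, Thm. 13] is unaffected. The inequality $\Delta^{IA,\epsilon}>0$ of [1, Thm. 15] was derived from the converse part. Corollary 10 proves it independently, in quantitative form, in the range stated there.

## VII. Conclusion

Without wear counters, the capacity region of an endurance-limited memory shrinks by $O(\sqrt\ell)$ in total rate. For $t\ge(2+\delta)\ell$ this order is exact, and requiring zero error raises the loss in sum-rate to order $\ell$.

We have not found the EIP:DU sum-rate exactly for fixed $t$ and $\ell$. We have also not found the coefficient of $\sqrt\ell$ for the DU and DIP decoders. For large $t/\ell$ it lies between about $1.30$ and $2.61$ bits. The coefficient of $\ell$ in the zero-error loss and the correct EIP:DIA region remain open as well. Our codes are random, and efficient versions would be of interest.

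## Appendix

We prove Lemma 7. Consider finitely supported vectors $X$ that, given $\Xi$, lie in a known coset of $2\mathbb Z^n$. Let $U$ be independent and uniform on $(-1,1)^n$, and write $\mathsf h$ for differential entropy. Define
$$\operatorname{ent}(X)=\tfrac1n\mathsf h(X+U\mid\Xi)=\tfrac1nH(X\mid\Xi)+\ln2,\qquad\operatorname{var}(X)=\tfrac1n\mathbb E\big\|X-\mathbb E[X\mid\Xi]\big\|^2 .$$

**Lemma 12.** *Let $X_1,\dots,X_r$ be such vectors, independent given $\Xi$, with sum $S$. Let $\bar h$ and $\bar v$ be the averages of $\operatorname{ent}(X_i)$ and $\operatorname{var}(X_i)$. Then $\operatorname{var}(S)=r\bar v$ and*
$$\operatorname{ent}(S)\ge2\bar h+\tfrac12\ln r-\tfrac12\ln\big(2\pi e(\bar v+r/3)\big).$$

*Proof.* The variances add. Let $U_1,\dots,U_r$ be independent copies of $U$, and put $U'=U_2+\dots+U_r$. The entropy power inequality [13] states that $e^{2\mathsf h(\cdot)/n}$ is superadditive for independent vectors in $\mathbb R^n$. Apply it to the vectors $X_i+U_i$ for each value of $\Xi$, and use the inequality of arithmetic and geometric means:
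$$\mathsf h(S+U_1+U'\mid\Xi)\ge n\bar h+\tfrac n2\ln r .$$
For each $i$, data processing and the Gaussian upper bound on entropy give
$$\begin{aligned}\mathsf h(S+U_1+U'\mid\Xi)-n\operatorname{ent}(S)&=I(U';S+U_1+U'\mid\Xi)\\&\le I(U';X_i+U_1+U'\mid\Xi)\\&\le\tfrac n2\ln\big(2\pi e(\operatorname{var}(X_i)+r/3)\big)-n\operatorname{ent}(X_i).\end{aligned}$$
Average over $i$, use concavity, and combine the two bounds. ∎

*Proof of Lemma 7.* Put
$$\eta=\ell^{-1/10},\qquad\tau=\lceil\ell^{2/5}/\alpha\rceil,\qquad L=\alpha\tau,\qquad v=(1-\alpha)L,\qquad w=\sqrt L\,\ln\ell .$$
Let $r=\lfloor\sqrt{(1-\eta)\ell/L}\rfloor$, and apply Lemma 6 with $m=r^2$ and $J=[L-w,L+w]$. Then $L\sim\ell^{2/5}$, $r\sim\ell^{3/10}$ and $j_0\le(1-\eta)t$. The number $\sigma^2=mv$ satisfies $\sigma^2\le\ell$ and $\sigma^2\sim(1-\alpha)\ell$. Also, $mw=o(\eta\ell)$.

By (11), an exposed cell has $V_{j_0,k}\ge(1-\eta/2)\ell$ for large $\ell$. This event has $Q$-probability at most $e^{-\eta^2\ell/12}$. By (4), the expected fraction of exposed cells is $O(\ell^{-3/10})$.

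We have $d/m=O(\ell^{-1/10})$. By Lemma 6(b) and Pinsker's inequality, the law of $N_{s,k}$ for a uniformly random pair $(s,k)$ is within $O(\ell^{-1/20})$ of $Q_\tau$ in total variation. Since $Q_\tau(J^c)\le2e^{-(\ln\ell)^2/3}$, it follows that $\theta=O(\ell^{-1/20})$.

The function $(x-L)^21_J(x)/v$ is bounded by $2(\ln\ell)^2$, and its mean under $Q_\tau$ tends to $1$. Therefore
$$\frac1{mn}\sum_s\mathbb E\sum_{k\notin S_s}\frac{(N_{s,k}-L)^2}v=1+o(1).\tag{14}$$
The coordinates of $N_s$ in $S_s$ are determined by $\Xi$. So (14) shows that the average of $\operatorname{var}(N_s)$ is at most $(1+o(1))v$.

Since $w^3/v^2\to0$, Stirling's formula gives, uniformly for integers $x\in J$,
$$\ln\frac1{Q_\tau(x)}=\tfrac12\ln(2\pi v)+\frac{(x-L)^2}{2v}+o(1).$$
Insert this and (14) into Lemma 6(c), noting that $\theta\ln\ell\to0$. The average of $\operatorname{ent}(N_s)$ is then at least $\frac12\ln(2\pi ev)-o(1)$. Here the coset of $N_s$ is known because $\Xi$ contains the states at both ends of the segment.

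Split the segments into $r$ groups of $r$, and apply Lemma 12 within each group. We have $r=o(v)$, and the lower bound in that lemma is convex in $(\bar h,\bar v)$. Hence the group sums have average $\operatorname{var}$ at most $(1+o(1))rv$ and average $\operatorname{ent}$ at least $\frac12\ln(2\pi erv)-o(1)$. A second application, to the $r$ group sums, gives
$$\operatorname{var}(b)\le(1+o(1))\sigma^2,\qquad\operatorname{ent}(b)\ge\tfrac12\ln(2\pi e\sigma^2)-o(1).$$
Consequently,
$$\frac1n\,\mathbb E\,D\big(P_{b+U|\Xi}\,\|\,\mathcal N(\beta,\sigma^2I)\big)=\tfrac12\ln(2\pi\sigma^2)+\frac{\operatorname{var}(b)+1/3}{2\sigma^2}-\operatorname{ent}(b)=o(1).$$
Rounding to the known coset maps $b+U$ to $b$, and it maps the Gaussian law to $\gamma_1\times\dots\times\gamma_n$. Data processing completes the proof. ∎
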